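\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A short proof of the integrated Varadhan asymptotics for perturbed
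strong local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Ram\'irez, Hino--Ram\'irez, and Ariyoshi--Hino, Hino and
Matsuura established Varadhan's asymptotics, in integrated form, for strong
local Dirichlet forms with non-symmetric lower-order terms. We give a short
proof of their theorem that does not rely on the unperturbed case. The upper
estimate is reduced to a linear differential inequality for a weighted
$L^2$-norm. The lower estimate follows from one differential inequality and one
weak limit, with no iteration and no Tauberian theorem. The proof also removes
two hypotheses: the lower estimate does not need the upper estimate, and one of
the conditions on the first-order terms holds automatically.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Consider a strong local symmetric Dirichlet form $(\cE^0,\D)$ over a
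$\sigma$-finite measure space $(E,\cB,\mu)$, with semigroup $\{T_t\}_{t>0}$ and
intrinsic distance $\sd$. For sets $A$ and $B$ of finite positive measure, the
quantity $P_t(A,B)=\int_A T_t\bone_B\,d\mu$ obeys
\begin{equation}\label{eq:limit}
\lim_{t\to0}t\log P_t(A,B)=-\frac{\sd(A,B)^2}{2}.
\end{equation}
This counterpart of the heat kernel asymptotics of Varadhan~\cite{V} and
Norris~\cite{N} was obtained, in increasing generality, by
Ram\'irez~\cite{R}, Hino--Ram\'irez~\cite{HR}, and Ariyoshi--Hino~\cite{AH}.
Ter Elst, Robinson, and Sikora~\cite{ERS} gave another extension of \cite{HR},
based on finite propagation speed. Hino and Matsuura~\cite{HM} proved that
\eqref{eq:limit} persists for the semigroup of a perturbed form
\[
\cE(f,g)=\int_E\Bigl\{\frac12(Df,Dg)_H+(b,Df)_Hg+(c,Dg)_Hf+Vfg\Bigr\}\,d\mu,
\]
provided that $b-c$ satisfies a condition combining form-smallness with
exponential integrability. More recently, Ohta and Suzuki~\cite{OS} adapted the
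method of \cite{HR,AH} to the non-linear heat flow on Finsler manifolds, and Feng
and Zhao~\cite{FZ} obtained pointwise asymptotics for critical divergence-free
drifts on $\R^d$. The lower bound in \cite{FZ} needs only a sector condition,
but its proof uses Euclidean tools such as Gaussian averages and Nash's
inequality.

Our aim is to give a short proof of the theorem of \cite{HM} in its full
generality. Apart from basic facts on sectorial forms, we quote only two
properties of the intrinsic distance, both of which enter the formulation of the
theorem. In particular, the unperturbed formula is not assumed. We obtain
slightly more than \cite{HM}: the lower estimate (Theorem~\ref{th:lower}) holds
under the sole assumption used to construct the semigroup, and the upper estimate
(Theorem~\ref{th:upper}) holds without condition (B.1) of that paper.

Let us describe the ideas and their origins. The upper estimate uses the method
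of Gaffney~\cite{G} and Davies~\cite{D}, in which one differentiates
$\sigma(s)=\|e^{\alpha w}T_s\bone_B\|_2^2$ for a truncated distance function $w$
and a parameter $\alpha$ of order $1/t$. The hypothesis on $b-c$ contributes to
$\sigma'/\sigma$ a term of the form $\alpha\times(\text{entropy})^{1/2}$. In
\cite{HM}, this term is absorbed by replacing the square with a modified power
whose exponent depends on time. We keep the square and observe that the term need
not be absorbed. Only the times with $\sigma(s)\ge1$ matter, and at those times
an unweighted $L^q$-bound shows that the entropy is $O(\alpha)$. The resulting
error $O(\alpha^{3/2})$ is negligible beside the main term $\alpha^2$.

For the lower estimate, we borrow from \cite{R,HR,AH} the idea of truncating
$\log T_s\bone_B$, averaging in time, and using a weak limit as a competitor in
the definition of $\sd$. In those papers and in \cite{HM,OS}, the first outcome is a
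bound with a non-optimal constant. It is improved by an iteration that uses the
upper estimate, and a Tauberian theorem then removes the time average. The
following heuristic, for $b=c=0$ and $V=0$, explains how we avoid these steps.
If $\cL^0$ is the generator and $\nu>0$, then $z_s=\log T_s\bone_B+\nu^2s/2$
formally satisfies
\[
\partial_sz_s-\cL^0z_s=\frac12|Dz_s|_H^2+\frac{\nu^2}2\ge\nu|Dz_s|_H.
\]
Ignore the second-order term. The remaining inequality
$\partial_sz_s\ge\nu|Dz_s|_H$ is homogeneous of degree one, so it passes to
$\phi(z_s)$ for every increasing $\phi\colon\R\to[0,1]$. With $\nu=\alpha/t$, the
average $g=t^{-1}\int_0^t\phi(z_s)\,ds$ therefore satisfies $\alpha|Dg|_H\le1$.
Take $\phi$ close to $\bone_{(0,\infty)}$. Then $g$ is nearly $1$ on $B$. If
$P_t(A,B)$ is much smaller than $e^{-\alpha^2/(2t)}$, then $z_s\le z_t<0$ on most
of $A$, and $g$ is nearly $0$ there. Hence $\sd(A,B)\ge\alpha$, which is the
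sharp bound. Reading off a moving front from a logarithmic transform is
familiar from reaction--diffusion equations (see, e.g., \cite{ES}).

Section~2 fixes the setting and states the theorems. The upper and lower
estimates are proved in Sections~3 and~4, which are independent of each other.
Section~5 contains the proofs of the auxiliary statements.

\section{Framework}

We work in the setting of \cite{HM}. Thus $(E,\cB,\mu)$ is $\sigma$-finite, $H$
is a real separable Hilbert space, and $D$ is a closed operator from $L^2(\mu)$
to $L^2(\mu;H)$ with dense domain $\D$. Functions are real, and relations between
them are understood $\mu$-a.e. The operator $D$ is required to satisfy the chain
rule: if $F\in C^1(\R^m)$ has bounded derivatives and $F(0)=0$, then for
$f_1,\dots,f_m\in\D$,
\begin{equation}\label{eq:chain}
F(f_1,\dots,f_m)\in\D,\qquad
D\bigl(F(f_1,\dots,f_m)\bigr)=\sum_{j=1}^m\partial_jF(f_1,\dots,f_m)\,Df_j.
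\end{equation}
When applying it, we freely modify $F$ outside the range of $(f_1,\dots,f_m)$.
Put
\[
\cE^0(f,g)=\frac12\int_E(Df,Dg)_H\,d\mu,\qquad \cE^0(f)=\cE^0(f,f),\qquad
\cE^0_l(f)=\cE^0(f)+l\|f\|_2^2,
\]
and equip $\D$ with the Hilbert norm $\cE^0_1(\cdot)^{1/2}$. We write $\D_+$ for
the set of nonnegative elements of $\D$, and $\cB_0$ for the family of sets of
finite positive measure.

\begin{defn}[{\cite{AH,HM}}]
Let $\{E_k\}_{k=1}^\infty\subset\cB$ be increasing. It is a \emph{measurable
nest} if for each $k$ some element of $\D$ is at least $1$ on $E_k$, and if the
elements of $\D$ that vanish outside some $E_k$ are dense in $\D$. Given a
measurable nest, we put
\begin{align*}
\cC&=\{f\in\D\cap L^\infty(\mu)\mid f=0\text{ outside some }E_k\},\\
\D_{\loc,b}&=\{f\in L^\infty(\mu)\mid
\text{on each $E_k$, $f$ agrees with some $f_k\in\D$}\},\\
\D_0&=\{f\in\D_{\loc,b}\mid |Df|_H\le1\},
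\end{align*}
where $Df:=Df_k$ on $E_k$.
\end{defn}

The sets $E_k$ cover $E$ up to a null set, and part (i) of the next lemma shows
that $Df$ is well defined. By \eqref{eq:chain}, there are $\chi_k\in\D$ with
$\chi_k=1$ on $E_k$. Hence constants belong to $\D_{\loc,b}$ and have derivative
$0$. The lemma collects routine facts; a proof is included in Section~5.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[\rm(i)] For $f\in\D$ and $a\in\R$, we have $Df=0$ on $\{f=a\}$. Also,
$f^+\in\D$ and $Df^+=\bone_{\{f>0\}}Df$.
\item[\rm(ii)] The map $f\mapsto f^+$ and the maps
$(f_1,\dots,f_m)\mapsto F(f_1,\dots,f_m)$ in \eqref{eq:chain} are continuous for
the norm of $\D$.
\item[\rm(iii)] The space $\cC$ is dense in $\D$, and each $f\in\D_+$ is a limit
in $\D$ of functions $f_n\in\cC$ with $0\le f_n\le f$. For $Y\in\cB_0$, there are
$h_n\in\cC$ with $0\le h_n\le1$ that converge to $\bone_Y$ a.e.\ and in
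$L^2(\mu)$.
\item[\rm(iv)] If $f\in\cC$, $\psi\in\D_{\loc,b}$, and $F\in C^1(\R)$, then
$F(\psi)f\in\cC$ and $D(F(\psi)f)=F(\psi)Df+F'(\psi)fD\psi$. If $\psi\in\D_0$,
then multiplication by $F(\psi)$ is a bounded operator on $\D$.
\end{enumerate}
\end{lemma}

\begin{defn}[{\cite{AH}}]\label{def:distance}
The \emph{intrinsic distance} between $A,B\in\cB_0$ is
\[
\sd(A,B)=\sup_{f\in\D_0}\Bigl\{\essinf_Af-\esssup_Bf\Bigr\}\in[0,\infty].
\]
\end{defn}

We quote two facts from \cite[Propositions~3.9 and~3.11]{AH}. First, $\D_0$ is
the same for all measurable nests. Second, there is a unique measurable function
$\sd_B\colon E\to[0,\infty]$ such that, for each $N>0$, $\sd_B\wedge N$ is the
largest $f\in\D_0$ with $0\le f\le N$ and $f=0$ on $B$; it satisfies
$\sd(A,B)=\essinf_A\sd_B$. On $\{\sd_B<N\}$, the symbol $D\sd_B$ means
$D(\sd_B\wedge N)$.

Let $b,c\colon E\to H$ and $V\colon E\to\R$ be measurable, and write
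\[
Q(f,g)=\int_E\bigl\{(b,Df)_Hg+(c,Dg)_Hf+Vfg\bigr\}\,d\mu.
\]
The following assumption is in force throughout.

\begin{assumption}\label{as:1}
\begin{enumerate}
\item[(A.1)] For some measurable nest $\{E_k\}_{k=1}^\infty$, fixed from now on,
$|b|_H^2$, $|c|_H^2$, and $V$ are integrable on every $E_k$.
\item[(A.2)] For some $\eta\in[0,1)$ and $\theta,\omega,l\ge0$, and all
$f,g\in\cC$,
\[
-Q(f,f)\le\eta\cE^0(f)+\theta\|f\|_2^2,\qquad
|Q(f,g)|\le\omega\,\cE^0_l(f)^{1/2}\cE^0_l(g)^{1/2}.
\]
\end{enumerate}
\end{assumption}

The form $\cE=\cE^0+Q$ extends by continuity from $\cC$ to a closed sectorial
form on $\D$, and so it generates a strongly continuous analytic semigroup
$\{T_t\}_{t>0}$ on $L^2(\mu)$ \cite[Chapter~1]{O}. Such a semigroup preserves
positivity if $f^+\in\D$ and $\cE(f^+,f^-)\le0$ for all $f\in\D$
\cite[Theorem~2.6]{O}. Here $\cE(f^+,f^-)=0$, first on $\cC$ and then on $\D$, by
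Lemma~\ref{lem:calc}.

For $A,B\in\cB_0$, we write
\[
u_0=\bone_B,\qquad u_s=T_s\bone_B\in\D_+\quad(s>0),\qquad
P_t(A,B)=\int_Au_t\,d\mu.
\]
The map $s\mapsto u_s$ is continuous from $[0,\infty)$ to $L^2(\mu)$. By
analyticity, it is of class $C^1$ from $(0,\infty)$ to $\D$, and
\begin{equation}\label{eq:heat}
\int_E(\partial_su_s)g\,d\mu=-\cE(u_s,g),\qquad g\in\D,\ s>0.
\end{equation}
Taking $g=u_s$ and using (A.2) shows that $\int_0^t\cE^0(u_s)\,ds<\infty$ for all
$t>0$.

We can now state the results, beginning with the degenerate case, which is
treated in Section~5.

\begin{prop}\label{prop:infty}
If $A,B\in\cB_0$ and $\sd(A,B)=\infty$, then $P_t(A,B)=0$ for every $t>0$.
\end{prop}

\begin{theorem}[upper estimate]\label{th:upper}
Let $A,B\in\cB_0$ be at finite distance. In addition to Assumption~\ref{as:1},
assume the following.
\begin{description}
\item[\rm(B.2)$_{A,B}$] There are $\gamma\ge0$ and $\lambda_\eps\ge0$ $(\eps>0)$
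with $\lim_{\eps\to0}\eps\lambda_\eps=0$ such that, whenever $\eps>0$, $f\in\cC$,
and $\|f\|_2=1$,
\begin{equation}\label{eq:B2}
\int_{\{0<\sd_B<\sd(A,B)\}}(b-c,D\sd_B)_Hf^2\,d\mu
\le\eps\cE^0(f)+\lambda_\eps+\gamma\Bigl(\int_Ef^2\log^+f^2\,d\mu\Bigr)^{1/2}.
\end{equation}
\end{description}
Then $\varlimsup_{t\to0}t\log P_t(A,B)\le-\sd(A,B)^2/2$.
\end{theorem}

\begin{theorem}[lower estimate]\label{th:lower}
Under Assumption~\ref{as:1} alone,
\[
\varliminf_{t\to0}t\log P_t(A,B)\ge-\frac{\sd(A,B)^2}2
\qquad\text{for all }A,B\in\cB_0.
\]
\end{theorem}

Together they give the main theorem.

\begin{theorem}\label{th:main}
Under Assumption~\ref{as:1}, formula \eqref{eq:limit} holds for every pair
$A,B\in\cB_0$ that satisfies {\rm(B.2)$_{A,B}$} or $\sd(A,B)=\infty$. It holds
for all $A,B\in\cB_0$ under the following condition.
\begin{description}
\item[\rm(B.2$'$)] The requirement in {\rm(B.2)$_{A,B}$} is met with
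$\int_E|b-c|_Hf^2\,d\mu$ as the left-hand side of \eqref{eq:B2}.
\end{description}
\end{theorem}

\begin{proof}
The first assertion combines the three preceding statements. The second follows
from the first and the bound $|D\sd_B|_H\le1$.
\end{proof}

\begin{rem}
These statements contain \cite[Theorems~2.10--2.12]{HM}. The lower estimate is
proved there on the hypothesis that, for some $N>\sd(A,B)$, the upper estimate
holds for all sets at distance less than $N$ from $B$. The upper estimate is
proved there under the additional condition (B.1) displayed below. We do not use
that condition, and it is in fact always satisfied.
\end{rem}

\begin{prop}\label{prop:B1}
Assumption~\ref{as:1} implies that, for some $\kappa>0$,
\[
\Bigl|\int_E(b-c,Df)_Hf\,d\mu\Bigr|\le\kappa\,\cE^0_1(f),\qquad f\in\cC.
\tag{B.1}
\]
\end{prop}

\section{Proof of Theorem~\protect\ref{th:upper}}

\subsection{Preliminary estimates}

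We first record the effect of an exponential weight on $\cE$.
Inequality~\eqref{eq:gauge} is obtained from the gauge transformation
$f\mapsto e^{i\psi/\eps}f$, written in real form. For Euclidean results that
extract similar information from the antisymmetric part of a form, see \cite{MV}
and \cite[Section~2.1]{FZ}.

\begin{lemma}\label{lem:weight}
For $f\in\cC$, $\psi\in\D_{\loc,b}$, and $\eps>0$,
\begin{gather}
-\cE(e^{-\psi}f,e^\psi f)\le-(1-\eta)\cE^0(f)+\theta\|f\|_2^2
+\frac12\|fD\psi\|_2^2+\int_E(b-c,D\psi)_Hf^2\,d\mu,\label{eq:twist}\\
\Bigl|\int_E(b-c,D\psi)_Hf^2\,d\mu\Bigr|
\le\omega\Bigl\{\eps\cE^0_l(f)+\frac1{2\eps}\|fD\psi\|_2^2\Bigr\}.
\label{eq:gauge}
\end{gather}
Consequently, with a constant $K>0$ depending only on $\eta,\theta,\omega,l$,
\begin{equation}\label{eq:rough}
-\cE(e^{-\psi}f,e^\psi f)\le-\frac{1-\eta}2\cE^0(f)
+K\bigl(\|f\|_2^2+\|fD\psi\|_2^2\bigr).
\end{equation}
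\end{lemma}

\begin{proof}
Since $D(e^{\pm\psi}f)=e^{\pm\psi}(Df\pm fD\psi)$,
\[
\cE(e^{-\psi}f,e^\psi f)=\cE(f,f)-\frac12\|fD\psi\|_2^2
-\int_E(b-c,D\psi)_Hf^2\,d\mu,
\]
and the first inequality of (A.2) gives \eqref{eq:twist}. Next, let
$f_1=f\cos(\psi/\eps)$ and $f_2=f\sin(\psi/\eps)$. These functions lie in $\cC$,
and $f_1Df_2-f_2Df_1=\eps^{-1}f^2D\psi$. Thus
\begin{align*}
\int_E(b-c,D\psi)_Hf^2\,d\mu&=\eps\{Q(f_2,f_1)-Q(f_1,f_2)\},\\
\cE^0_l(f_1)+\cE^0_l(f_2)&=\cE^0_l(f)+\frac1{2\eps^2}\|fD\psi\|_2^2,
\end{align*}
and the second inequality of (A.2) gives \eqref{eq:gauge}. For \eqref{eq:rough},
choose $\eps$ with $\omega\eps\le(1-\eta)/2$.
\end{proof}

\subsection{An $L^q$-bound}

The next estimate is of a well-known type (cf.\ \cite{SV} and
\cite[Proposition~3.1]{HM}). Any exponent larger than $2$ will serve, so we can
deduce it directly from \eqref{eq:rough}. Fix $r\in(0,1]$ with $4Kr^2\le1-\eta$,
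and let $q=2+2r$.

\begin{lemma}\label{lem:Lq}
For $s\in(0,1]$, we have $\|u_s\|_q^q\le M:=8e^{4K}\mu(B)$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1)$ and $x\ge0$, let
\[
\zeta(x)=r\log\frac{1+x}{1+\delta x},\qquad
\Lambda(x)=\int_0^xye^{2\zeta(y)}\,dy.
\]
The function $\zeta$ is bounded, and $0\le x\zeta'(x)\le r$. Hence $\Lambda''$ is
bounded, and $(x\Lambda')'=(2+2x\zeta')\Lambda'\le4\Lambda'$ yields
$x\Lambda'(x)\le4\Lambda(x)$. Also, $\Lambda(1)\le2$.

For nonnegative $v\in\cC$, apply \eqref{eq:rough} to $\psi=\zeta(v)$ and
$f=e^\psi v$. We have $fD\psi=e^\psi v\zeta'(v)Dv$ and
$Df=e^\psi(1+v\zeta'(v))Dv$, so that $\|fD\psi\|_2^2\le2r^2\cE^0(f)$. By the
choice of $r$,
\[
-\cE(v,\Lambda'(v))\le K\int_Ev\Lambda'(v)\,d\mu\le4K\int_E\Lambda(v)\,d\mu.
\]
This extends to $v\in\D_+$ by Lemma~\ref{lem:calc}(ii) and (iii). For $v=u_s$,
the left-hand side equals $\frac d{ds}\int_E\Lambda(u_s)\,d\mu$. Gronwall's lemma
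gives
\[
\int_Eu_s^2e^{2\zeta(u_s)}\,d\mu\le4\int_E\Lambda(u_s)\,d\mu\le8e^{4Ks}\mu(B).
\]
Let $\delta\to0$ and use monotone convergence.
\end{proof}

\subsection{A linear differential inequality}

Put $N=\sd(A,B)$. We may suppose $N>0$, since $P_t(A,B)$ is bounded near $t=0$.
The function $w=\sd_B\wedge N\in\D_0$ equals $0$ on $B$ and $N$ on $A$. By
Lemma~\ref{lem:calc}(i), $Dw$ equals $D\sd_B$ on $\{0<\sd_B<N\}$ and vanishes
elsewhere.

Let $\alpha>0$, and let $f\in\cC$ satisfy $\|f\|_2=1$. Jensen's inequality for
the probability measure $f^2\cdot\mu$ gives
\[
\int_Ef^2\log^+f^2\,d\mu\le\frac1r\int_Ef^2\log(1+|f|^{2r})\,d\mu
\le\frac1r\log(1+\|f\|_q^q).
\]
Combine \eqref{eq:twist} for $\psi=\alpha w$ with \eqref{eq:B2} for
$\eps=(1-\eta)/\alpha$. The terms containing $\cE^0(f)$ cancel, and we obtain
\begin{equation}\label{eq:sharp}
-\cE(e^{-\alpha w}f,e^{\alpha w}f)\le\frac{\alpha^2}2+\theta
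+\alpha\lambda_{(1-\eta)/\alpha}
+\alpha\gamma\Bigl\{\frac1r\log(1+\|f\|_q^q)\Bigr\}^{1/2}.
\end{equation}
This remains true for $f\in\D_+\cap L^q(\mu)$ with $\|f\|_2=1$. Indeed, take
$f_n$ as in Lemma~\ref{lem:calc}(iii), apply \eqref{eq:sharp} to
$f_n/\|f_n\|_2$, and use $\|f_n\|_q\le\|f\|_q$ and Lemma~\ref{lem:calc}(iv).

Now let $\sigma(s)=\|e^{\alpha w}u_s\|_2^2$, so that $\sigma(0)=\mu(B)$. Suppose
that $s\in(0,1]$ and $\sigma(s)\ge1$. Then $f=e^{\alpha w}u_s/\sqrt{\sigma(s)}$
satisfies $0\le f\le e^{\alpha N}u_s$, and $\|f\|_q^q\le Me^{q\alpha N}$ by
Lemma~\ref{lem:Lq}. From \eqref{eq:heat} and \eqref{eq:sharp},
\[
\frac{\sigma'(s)}{2\sigma(s)}=-\cE(e^{-\alpha w}f,e^{\alpha w}f)\le\Theta(\alpha),
\]
where
\[
\Theta(\alpha)=\frac{\alpha^2}2+\theta+\alpha\lambda_{(1-\eta)/\alpha}
+\alpha\gamma\Bigl\{\frac1r\log(1+Me^{q\alpha N})\Bigr\}^{1/2}.
\]
As $\alpha\to\infty$, the third term is $o(\alpha^2)$ because
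$\eps\lambda_\eps\to0$, and the fourth is $O(\alpha^{3/2})$. Thus
$\Theta(\alpha)/\alpha^2\to1/2$.

Given $t\in(0,1]$, integrate up to $t$ from the last time in $[0,t]$ at which
$\sigma\le1$, or from $0$ if there is none. This gives
$\sigma(t)\le(1+\mu(B))e^{2t\Theta(\alpha)}$. By the Cauchy--Schwarz inequality,
\[
P_t(A,B)\le e^{-\alpha N}\{\mu(A)\sigma(t)\}^{1/2}
\le\{\mu(A)(1+\mu(B))\}^{1/2}e^{-\alpha N+t\Theta(\alpha)}.
\]
The choice $\alpha=N/t$ yields $\varlimsup_{t\to0}t\log P_t(A,B)\le-N^2+N^2/2$,
which proves Theorem~\ref{th:upper}.

\section{Proof of Theorem~\protect\ref{th:lower}}

\subsection{A cutoff function and a differential inequality}

We use a single cutoff function, $\phi(x)=(1+e^{-x})^{-1}$. It increases from $0$
to $1$ and satisfies
\[
0<\phi'\le1,\qquad|\phi''|\le\phi'.
\]
The following lemma is a variant of the logarithmic estimates of Nash~\cite{Na}
and Moser~\cite{Mo}. A bound on $\phi''$ in terms of $\phi'$ plays the same role
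in \cite{HR}.

\begin{lemma}\label{lem:front}
For $p\in(0,1/2)$, $\delta,\nu>0$, and $a\in\R$, let
\[
f_s=\phi\Bigl(p\log(u_s+\delta)+\frac{p\nu^2s}2+a\Bigr),\qquad s\ge0.
\]
For each $h\in\cC$, there is a constant $C_h\ge0$, independent of
$p,\delta,\nu,a$, such that for all $s>0$,
\begin{equation}\label{eq:front}
\frac d{ds}\int_Eh^2f_s\,d\mu+C_h
\ge(1-2p)\int_Eh^2\max\Bigl\{\nu|Df_s|_H,\frac{|Df_s|_H^2}{2p}\Bigr\}\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s>0$. For $v\in\D_+$, write
\[
z=p\log(v+\delta)+\frac{p\nu^2s}2+a,\qquad m=p\phi'(z)\in(0,p],\qquad
\xi=\frac{Dv}{v+\delta}.
\]
By (A.1), the function $R=|Dh|_H+|hb|_H+2|hc|_H$ is square integrable, and
$C_h:=\int_E(R^2+|V|h^2)\,d\mu$ is finite. We claim that
\begin{equation}\label{eq:log}
-\cE\Bigl(v,\frac{h^2m}{v+\delta}\Bigr)
\ge\frac{1-2p}2\int_Em|h\xi|_H^2\,d\mu-C_h.
\end{equation}
Note that $m/(v+\delta)$ is a bounded $C^1$ function of $v$ with bounded
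derivative. By Lemma~\ref{lem:calc}(ii), (iii), and Fatou's lemma, it suffices to
treat $v\in\cC$. With $\vartheta=\phi''(z)/\phi'(z)\in[-1,1]$, we have
\[
(v+\delta)D\Bigl(\frac{h^2m}{v+\delta}\Bigr)=mX,\qquad
X:=2hDh-(1-p\vartheta)h^2\xi.
\]
Since $0\le v/(v+\delta)\le1$, the left-hand side of \eqref{eq:log} is
\begin{align*}
&-\int_Em\Bigl\{\frac12(\xi,X)_H+h^2(b,\xi)_H
+\frac v{v+\delta}\bigl((c,X)_H+Vh^2\bigr)\Bigr\}\,d\mu\\
&\qquad\ge\int_Em\Bigl\{\frac{1-p}2|h\xi|_H^2-R|h\xi|_H
-2|hc|_H|Dh|_H-|V|h^2\Bigr\}\,d\mu.
\end{align*}
Now \eqref{eq:log} follows from the inequalities
\[
R|h\xi|_H\le\frac p2|h\xi|_H^2+\frac{R^2}{2p},\qquad
2|hc|_H|Dh|_H\le\frac{R^2}2,\qquad m\le p\le1.
\]

Take $v=u_s$. By \eqref{eq:heat} and \eqref{eq:log},
\begin{align*}
\frac d{ds}\int_Eh^2f_s\,d\mu
&=\frac{\nu^2}2\int_Eh^2m\,d\mu-\cE\Bigl(u_s,\frac{h^2m}{u_s+\delta}\Bigr)\\
&\ge(1-2p)\int_Eh^2m\,\frac{\nu^2+|\xi|_H^2}2\,d\mu-C_h.
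\end{align*}
Since $Df_s=m\xi$ and $m\le p$, the function $m(\nu^2+|\xi|_H^2)/2$ dominates
both $\nu|Df_s|_H$ and $|Df_s|_H^2/(2p)$.
\end{proof}

\subsection{Passage to a weak limit}

Of the two terms in the maximum in \eqref{eq:front}, the first carries the sharp
constant and the second provides compactness. They are used as follows.

\begin{lemma}\label{lem:compact}
Let $\{g_n\}\subset\D_{\loc,b}$ be bounded in $L^\infty(\mu)$. Suppose that, for
every $h\in\cC$,
\[
\sup_n\int_Eh^2|Dg_n|_H^2\,d\mu<\infty,\qquad
\varlimsup_{n\to\infty}\int_Eh^2|Dg_n|_H\,d\mu\le\int_Eh^2\,d\mu.
\]
Then a subsequence converges weakly$^*$ in $L^\infty(\mu)$ to an element of
$\D_0$.
\end{lemma}

\begin{proof}
By weak compactness in the $L^2$ space of a finite measure equivalent to $\mu$,
we may assume that $g_n\to g$ weakly$^*$ in $L^\infty(\mu)$. Let $h\in\cC$. The
sequence $\{hg_n\}$ is bounded in $\D$, so $hg\in\D$ and $hg_n\to hg$ weakly in
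$\D$. Therefore
\[
hDg_n=D(hg_n)-g_nDh\longrightarrow Z:=D(hg)-gDh
\quad\text{weakly in }L^2(\mu;H).
\]
In particular, $Z=0$ on $\{h=0\}$. For $\rho\in\cC$, the weak lower
semicontinuity of continuous seminorms and the hypothesis for $\rho h$ give
\[
\int_E\rho^2|h|\,|Z|_H\,d\mu
\le\varliminf_{n\to\infty}\int_E\rho^2h^2|Dg_n|_H\,d\mu\le\int_E\rho^2h^2\,d\mu.
\]
Letting $\rho$ tend to indicator functions as in Lemma~\ref{lem:calc}(iii), we
conclude that
\begin{equation}\label{eq:mult}
|D(hg)-gDh|_H\le|h|.
\end{equation}
Thus the linear map $h\mapsto hg$ is bounded on $\cC$ for the norm of $\D$. By
density, $hg\in\D$ and \eqref{eq:mult} holds for every $h\in\D$. Take $h=\chi_k$.
On $E_k$ we have $hg=g$ and $Dh=0$, and hence $|Dg|_H\le1$. As $k$ is arbitrary,
$g\in\D_0$.
\end{proof}

\subsection{Separation of the two sets}

Let $\alpha>0$ satisfy $\varliminf_{t\to0}t\log P_t(A,B)<-\alpha^2/2$. To prove
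Theorem~\ref{th:lower}, it is enough to show that $\sd(A,B)\ge\alpha$. Choose
$\eps>0$ and a sequence $t_n\downarrow0$ such that
\begin{equation}\label{eq:small}
P_t(A,B)\le\exp\Bigl(-\frac{\alpha^2/2+4\eps}t\Bigr)\qquad\text{for }t=t_n.
\end{equation}
Fix $L>0$. Below, $t$ runs through those $t_n$ for which $Lt<1/2$ and
$e^{-\eps/t}\le1/2$. We apply Lemma~\ref{lem:front} with
\[
p=Lt,\qquad\nu=\frac\alpha t,\qquad a=2L\eps,\qquad
\delta=\frac12\exp\Bigl(-\frac{\alpha^2/2+3\eps}t\Bigr),
\]
and average in time:
\[
f_s=\phi\Bigl(L\Bigl\{t\log(u_s+\delta)+\frac{\alpha^2s}{2t}+2\eps\Bigr\}\Bigr),
\qquad g_t=\frac1t\int_0^tf_s\,ds.
\]
Both functions take values in $[0,1]$. For $s>0$, subtracting from $f_s$ the
constant obtained by putting $0$ in place of $u_s$ leaves an element of $\D$.
This element depends continuously on $s$, and its norm is at most
$(p/\delta)\cE^0_1(u_s)^{1/2}$, which is integrable over $(0,t)$. Hence
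$g_t\in\D_{\loc,b}$ and $Dg_t=t^{-1}\int_0^tDf_s\,ds$.

Integrating \eqref{eq:front} over $(0,t)$ and using Jensen's inequality, we get
\[
(1-2Lt)\int_Eh^2\max\Bigl\{\alpha|Dg_t|_H,\frac{|Dg_t|_H^2}{2L}\Bigr\}\,d\mu
\le\int_Eh^2\,d\mu+C_ht,\qquad h\in\cC.
\]
Thus Lemma~\ref{lem:compact} applies to $\{\alpha g_{t_n}\}$. Along a
subsequence, $g_t$ converges weakly$^*$ to a function $g$ with $\alpha g\in\D_0$.
It remains to estimate $g$ on $B$ and on $A$.

Wherever $u_s\ge1/2$, we have $t\log(u_s+\delta)\ge-\eps$, and so
$f_s\ge\phi(L\eps)$. By Chebyshev's inequality, every measurable $Y\subset B$
satisfies
\[
\int_Yg_t\,d\mu\ge\phi(L\eps)\mu(Y)-4\sup_{s\le t}\|u_s-\bone_B\|_2^2.
\]
Letting $t\to0$ shows that $g\ge\phi(L\eps)$ on $B$.

Wherever $u_t\le\delta$, we have $f_t\le\phi(-L\eps)$. By \eqref{eq:small}, the
set $A\cap\{u_t>\delta\}$ has measure at most $P_t(A,B)/\delta\le2e^{-\eps/t}$.
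Moreover, the right-hand side of \eqref{eq:front} is nonnegative, so
$\int_Eh^2g_t\,d\mu\le\int_Eh^2f_t\,d\mu+C_ht$. Since $|g_t-f_t|\le1$, it follows
that for measurable $Y\subset A$ and $h\in\cC$,
\begin{align*}
\int_Yg_t\,d\mu&\le\int_Yf_t\,d\mu+C_ht+\|h^2-\bone_Y\|_1\\
&\le\phi(-L\eps)\mu(Y)+2e^{-\eps/t}+C_ht+\|h^2-\bone_Y\|_1.
\end{align*}
Let $t\to0$, and then let $h\to\bone_Y$ in $L^2(\mu)$. This shows that
$g\le\phi(-L\eps)$ on $A$.

Using $-\alpha g\in\D_0$ in Definition~\ref{def:distance}, we obtain
\[
\sd(A,B)\ge\alpha\{\phi(L\eps)-\phi(-L\eps)\}.
\]
The right-hand side tends to $\alpha$ as $L\to\infty$, and
Theorem~\ref{th:lower} is proved.

\section{Proofs of the auxiliary statements}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
These are standard arguments (cf.\ \cite[Chapter~I]{BH}).

(i): Let $F_n(x)=\int_0^x(1+n^2(y-a)^2)^{-1}\,dy$. By dominated convergence,
$F_n(f)\to0$ and $D(F_n(f))\to\bone_{\{f=a\}}Df$ in $L^2$. As $D$ is closed, the
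latter limit is $0$. The same argument with $F_n(x)=\int_0^x(ny^+\wedge1)\,dy$
gives the assertion on $f^+$.

(ii): Pass to a.e.\ convergent subsequences and apply dominated convergence to
the formulas for the derivatives. For $f^+$, use also that $Df=0$ on $\{f=0\}$.

(iii): Density follows from the definition of a measurable nest, because
$n\tanh(f/n)\to f$ in $\D$. If $f\in\D_+$ and $g_n\in\cC$ converges to $f$ in
$\D$, take $f_n=f\wedge g_n^+=f-(f-g_n^+)^+$ and use (ii). Finally, choose
$g_n\in\cC$ converging to $\bone_Y$ a.e.\ and in $L^2(\mu)$, and take
$h_n=\sin^2(\pi g_n/2)$.

(iv): If $f$ vanishes outside $E_k$, replace $\psi$ with a bounded element of
$\D$ that agrees with it on $E_k$, and apply \eqref{eq:chain} and (i). For
$\psi\in\D_0$, the resulting formula bounds the norm of $F(\psi)f$ in $\D$ by a
constant multiple of that of $f$. The last assertion follows by density.
\end{proof}

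\begin{proof}[Proof of Proposition~\ref{prop:infty}]
For any $N>0$, the function $w=\sd_B\wedge N\in\D_0$ equals $0$ on $B$ and $N$ on
$A$. By \eqref{eq:rough} and density, $-\cE(e^{-w}f,e^wf)\le2K\|f\|_2^2$ for all
$f\in\D$. Hence $\sigma(s)=\|e^wu_s\|_2^2$ satisfies $\sigma'\le4K\sigma$, and
\[
P_t(A,B)\le e^{-N}\{\mu(A)\sigma(t)\}^{1/2}\le e^{-N+2Kt}\{\mu(A)\mu(B)\}^{1/2}.
\]
Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B1}]
Apply \eqref{eq:gauge} with $\eps=1$ and $\psi=\frac12\log(1+f^2/\delta)$, where
$\delta>0$. Since $fD\psi=f^2(f^2+\delta)^{-1}Df$,
\[
\Bigl|\int_E(b-c,Df)_H\,\frac{f^3}{f^2+\delta}\,d\mu\Bigr|
\le\omega\{\cE^0_l(f)+\cE^0(f)\}\le\omega(2+l)\cE^0_1(f).
\]
By (A.1), dominated convergence applies as $\delta\to0$, and (B.1) follows.
\end{proof}

\end{document}
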